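\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{ques}[theorem]{Question}
\newcommand{\bK}{{\bf K}}
\newcommand{\ls}{\operatorname{LS}({\bf K})}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\nr}[1]{\lVert #1\rVert}

\title{\scshape Eventual Categoricity without Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{pre-AEC} satisfies the axioms of an abstract elementary class (AEC)
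other than coherence, with the L\"owenheim-Skolem axiom stated over a given
small submodel. For a pre-AEC $\bK$ with $\kappa=\ls$, we prove in ZFC:
\begin{enumerate}
\item Shelah's eventual categoricity conjecture holds for $\bK$, with a
threshold depending only on $\kappa$. This removes coherence from the recent
theorem for AECs \cite{oai}, which our proof uses.
\item Categoricity implies coherence. If $\bK$ is categorical in
$\lambda\geq\beth_{(2^{2^\kappa})^+}$ and in some
$\lambda'\geq\lambda^\kappa$, then $\bK_{\geq\lambda}$ is an AEC.
\item $K$ and its ordering are defined by a game of length $\omega$ on pairs
of small models. This extends Leung's theorem \cite{leung} for AECs, where the
length is $\omega\cdot\omega$.
\item Statement (1) fails with the usual L\"owenheim-Skolem axiom, and it
fails without smoothness. There is a pre-AEC no tail of which is an AEC under
any ordering.
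\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Shelah's eventual categoricity conjecture says that an abstract elementary
class (AEC) categorical in one large enough cardinal is categorical in all
large enough cardinals. A proof in ZFC was given recently in \cite{oai}. The
conjecture mentions only sizes and isomorphisms, and Beke and Rosick\'y
\cite{br} formulated it for accessible categories. Lieberman and Rosick\'y
\cite{lr} then examined how much classification theory survives without the
coherence axiom. They recovered Ehrenfeucht-Mostowski models. They also
observed that coherence seemed indispensable for passing from saturation to
model-homogeneity, a step on which the known categoricity transfers relied.
The role of coherence is listed as an open problem in
\cite[Question 7.3(1)]{vasey}.

We determine this role for the categoricity conjecture. In an AEC, coherence
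allows one to enlarge a small strong submodel of $N$ to another one of which
it is a \emph{strong} submodel. A pre-AEC (Definition \ref{pre}) keeps this
consequence and drops coherence. In Main Theorem \ref{main} we prove that the
conjecture holds for pre-AECs. If the consequence is dropped as well, the
categoricity spectrum becomes arbitrary (Example \ref{naive}). The main step is
Theorem \ref{coh}, which derives coherence for large models from two
categoricity cardinals. No change of ordering can replace this step in general
(Theorem \ref{notaec}). As an application, the conjecture holds for accessible
categories of structures that are closed under isomorphisms and directed
colimits (Corollary \ref{catcor}).

The two tables below compare earlier results with ours. We write $\kappa$ for
the L\"owenheim-Skolem number, $h(\chi)$ for $\beth_{(2^\chi)^+}$, and $EC$ for
the conclusion of the eventual categoricity conjecture.

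\begin{center}\small
\underline{Known results}\\[4pt]
\begin{tabular}{|l|l|l|}
\hline
Assumptions & Conclusion & References\\ \hline
AEC & closed under $\equiv_{\infty,\kappa^+}$ & \cite[Theorem 7.2]{kueker}\\ \hline
AEC & axiomatizable in $L_{\infty,\kappa^+}$ & \cite[Theorem 2.1]{svi}\\ \hline
AEC & defined by a game of length $\omega\cdot\omega$ & \cite{leung}\\ \hline
AEC categorical in $\lambda=\lambda^\kappa$ & $\leq$ implies $\preceq_{\infty,\kappa^+}$ in $K_{\geq\lambda}$ & \cite[IV.1.12]{shbook}\\ \hline
AEC, strongly compact cardinals & $EC$ & \cite{sva}\\ \hline
AEC & $EC$ & \cite{oai}\\ \hline
\end{tabular}
\end{center}

\begin{center}\small
\underline{New results}\\[4pt]
\begin{tabular}{|l|l|l|}
\hline
Assumptions & Conclusion & Location\\ \hline
Pre-AEC & defined by a game of length $\omega$ & \ref{game}, \ref{axiom}\\ \hline
Pre-AEC & saturated models are model-homogeneous & \ref{sat}\\ \hline
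Pre-AEC categorical in $\lambda=\lambda^\kappa$ & $\bK_{\geq\lambda}$ is an AEC & \ref{coh}\\ \hline
Pre-AEC categorical in $\lambda\geq h(2^\kappa)$ & $\bK_{\geq\lambda}$ is an AEC & \ref{coh}\\
and in $\lambda'\geq\lambda^\kappa$ & & \\ \hline
Pre-AEC & $EC$ & \ref{main}\\ \hline
\end{tabular}
\end{center}

The categoricity transfer for AECs is imported from the preprint \cite{oai}. It
is used only in Main Theorem \ref{main} and Corollary \ref{catcor}.
Esp\'indola \cite{esp} has announced a transfer for accessible categories with
directed colimits under the singular cardinal hypothesis. We use neither his
argument nor that hypothesis.

Our method comes from Leung \cite{leung}. He describes an AEC by its pairs of
small models, and interleaves plays of a L\"owenheim-Skolem game to build a
directed system. Two interleaved chains have the same union, so each is strong
in that union without any appeal to coherence. This is why the method works
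here. We depart from \cite{leung} in three places:
\begin{enumerate}
\item There the second player's strategy comes from coherence. Here it comes
from the relative L\"owenheim-Skolem axiom.
\item There the extra rounds allow a play to continue after it has been merged
with another. Here smoothness shows that a merged position is again winning, so
$\omega$ rounds suffice.
\item There the game is used to write axioms. Here we also interleave a play
with an Ehrenfeucht-Mostowski presentation. This gives a small witness for
``$s$ is strong in $N$'', which can then be moved along the index order.
\end{enumerate}

The chain in the proof of Theorem \ref{coh} has two precedents. For
$\lambda=\lambda^\kappa$ it is an existential closure argument in the manner of
\cite[IV.1.12]{shbook}; see \cite{bv} for the difficulty at other cardinals. The
idea of using a larger categoricity cardinal to handle all short tuples of a
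smaller model appears in \cite{oai}, where it is used to reverse strong maps
of an AEC on short tuples.

\section{Preliminaries}

Languages are finitary and structures are nonempty. The universe of $M$ is
$|M|$, its cardinality is $\nr M$, and $M\subseteq N$ means that $M$ is a
substructure of $N$. Categoricity in $\lambda$ means that there is exactly one
model of the infinite cardinality $\lambda$, up to isomorphism.

\begin{definition}\label{pre}
A \emph{pre-AEC} in a language $L$ is a pair $\bK=\langle K,\leq\rangle$
satisfying:
\begin{enumerate}
\item $K$ is a class of $L$-structures, $\leq$ is a partial order on $K$, and
$M\leq N$ implies $M\subseteq N$.
\item Isomorphism axiom: if $M\leq N$ and $f:N\cong N'$, then $f[M],N'\in K$
and $f[M]\leq N'$.
\item Chain axioms: let $M$ be the union of a nonempty $\leq$-increasing chain
$\langle M_i:i<\delta\rangle$.
\begin{enumerate}
\item $M\in K$, and $M_i\leq M$ for all $i$.
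\item Smoothness: if $M_i\leq N$ for all $i$, then $M\leq N$.
\end{enumerate}
\item Relative L\"owenheim-Skolem axiom: there is an infinite
$\kappa\geq|L|$ such that for every $N\in K$,
\begin{enumerate}
\item some $s\leq N$ has cardinality at most $\kappa$;
\item if $s\leq N$ and $A\subseteq|N|$ have cardinality at most $\kappa$, then
there is $t$ of cardinality at most $\kappa$ with $s\leq t\leq N$ and
$A\subseteq|t|$.
\end{enumerate}
The least such $\kappa$ is $\ls$.
\end{enumerate}
We call $M$ \emph{strong} in $N$ if $M\leq N$. A set or structure is
\emph{small} if its cardinality is at most $\ls$. As usual, $K_\lambda$ and
$\bK_{\geq\lambda}$ denote the restrictions to models of cardinality $\lambda$
and of cardinality at least $\lambda$.
\end{definition}

\emph{Coherence} states that if $M_0\leq N$, $M_1\leq N$ and
$M_0\subseteq M_1$, then $M_0\leq M_1$. Together with the usual
L\"owenheim-Skolem axiom, it implies (4). Conversely, (4) gives the usual axiom
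by Corollary \ref{ls}. So the AECs are exactly the coherent pre-AECs.
Section \ref{cats} shows that (4) is what accessibility provides.

\begin{fact}\label{dir}
Assume (1) and (3). The union $M$ of a nonempty $\leq$-directed family belongs
to $K$, and every member of the family is strong in $M$. If every member is
strong in $N$, then $M\leq N$.
\end{fact}

The usual proof does not use coherence. A countable directed family has a
cofinal chain. An uncountable one is the increasing union of directed
subfamilies of smaller cardinality. By induction their unions form a
$\leq$-chain, to which (3) applies.

\begin{definition}
A \emph{presentation} of $N$ is a family $\langle N_a:a\in[I]^{<\omega}\rangle$
in $K$ with union $N$, such that $a\subseteq b$ implies $N_a\leq N_b$. It is
\emph{small} if every $N_a$ is small. For $X\subseteq I$ let
$N_X=\bigcup\{N_a:a\in[X]^{<\omega}\}$.
\end{definition}

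By Fact \ref{dir}, $X\subseteq Y\subseteq I$ implies $N_X\leq N_Y\leq N$. We use
the following form of Morley's extraction of indiscernibles.

\begin{fact}[\cite{morley}; see {\cite[Appendix A]{baldwin}}]\label{morley}
Let $L^+$ be a language with a constant symbol and $|L^+|\leq\chi$, where
$\chi$ is infinite. For each cardinal $\rho<h(\chi)$, let $N^\rho$ be an
$L^+$-structure with a sequence $\langle d^\rho_i:i<\rho\rangle$ of distinct
elements. Then there are complete quantifier-free $n$-types $p_n$, for
$n<\omega$, such that:
\begin{enumerate}
\item each $p_n$ is realized in some $N^\rho$ by a tuple
$d^\rho_{i_0},\dots,d^\rho_{i_{n-1}}$ with $i_0<\dots<i_{n-1}$;
\item for every linear order $I$ there is an $L^+$-structure $\EM(I)$ generated
by $I$, in which every increasing $n$-tuple from $I$ realizes $p_n$.
\end{enumerate}
For $J\subseteq I$ we identify $\EM(J)$ with the substructure generated by $J$.
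\end{fact}

\begin{fact}[{\cite[Section 1]{oai}}]\label{oai}
An AEC categorical in unboundedly many cardinals is categorical in all
sufficiently large cardinals.
\end{fact}

\section{Encoding a pre-AEC}

Throughout this section $\bK$ is a pre-AEC in $L$ and $\kappa=\ls$.

\begin{definition}
Let $N$ be an $L$-structure, not necessarily in $K$, and let $s\in K$ be a small
substructure of $N$. The game $G(N,s)$ starts from $s_0=s$ and has $\omega$
rounds. In round $n$, Player I picks a small $A_n\subseteq|N|$. Player II must
answer with a small $s_{n+1}\subseteq N$ such that $s_n\leq s_{n+1}$ and
$A_n\subseteq|s_{n+1}|$. Player II wins if she can always answer. Let $W(N)$ be
the set of those $s$ for which she has a winning strategy.
\end{definition}

\begin{obs}\label{extendable}
Let $\mathcal F\subseteq K$ be a family of small substructures of $N$. Call it
\emph{extendable} if for all $s\in\mathcal F$ and small $A\subseteq|N|$ there is
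$t\in\mathcal F$ with $s\leq t$ and $A\subseteq|t|$. Player II wins from any
member of such a family by staying inside it. Every answer given by a winning
strategy is again a winning position. Hence $W(N)$ is the largest extendable
family.
\end{obs}

\begin{lemma}\label{inter}
Let $\mathcal S\subseteq W(N)$ be small and nonempty, and let $A\subseteq|N|$
be small. There is $t\in W(N)$ such that $A\subseteq|t|$ and $s\leq t$ for all
$s\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $W'$ be the set of unions of $\leq$-increasing $\omega$-sequences from
$W(N)$. Its members are small and belong to $K$. We first find the required $t$
in $W'$, by playing all the games $G(N,s)$ at once. Put $t^s_0=s$. Given
$t^s_n\in W(N)$ for all $s\in\mathcal S$, let
\[
A_n=A\cup\bigcup_{s\in\mathcal S}|t^s_n| .
\]
This set is small, so we can choose $t^s_{n+1}\in W(N)$ with
$t^s_n\leq t^s_{n+1}$ and $A_n\subseteq|t^s_{n+1}|$. For every $s$, the union of
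$\langle t^s_n:n<\omega\rangle$ is the substructure $t$ of $N$ with universe
$\bigcup_nA_n$. Thus $t\in W'$, and $s\leq t$ for all $s\in\mathcal S$.

It remains to show that $W'\subseteq W(N)$. Let $u=\bigcup_nu_n\in W'$, where
the $u_n\in W(N)$ are $\leq$-increasing, and let $B\subseteq|N|$ be small. The
first paragraph gives $t\in W'$ containing $B$ with $u_n\leq t$ for all $n$. By
smoothness, $u\leq t$. So $W'$ is extendable, and Observation
\ref{extendable} applies.
\end{proof}

\begin{theorem}\label{game}
Let $M,N$ be $L$-structures.
\begin{enumerate}
\item $N\in K$ iff $W(N)\neq\emptyset$.
\item If $N\in K$, then $W(N)$ is the set of small strong submodels of $N$. It
is $\leq$-directed with union $N$.
\item If $M,N\in K$, then $M\leq N$ iff $W(M)\subseteq W(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $N\in K$, its small strong submodels form a nonempty extendable family by
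axiom (4), so they lie in $W(N)$. If $W(N)\neq\emptyset$, then by Lemma
\ref{inter} it is directed with union $N$. By Fact \ref{dir}, $N\in K$ and every
member of $W(N)$ is strong in $N$. This proves (1) and (2). In (3), the forward
direction is transitivity. The converse is Fact \ref{dir} applied to $W(M)$.
\end{proof}

\begin{corollary}\label{axiom}
$K$ is axiomatized by a sentence of $L_{(2^\kappa)^+,\kappa^+}$ with one game
quantifier of length $\omega$.
\end{corollary}

\begin{proof}
Use tuples of variables of length $\kappa$. Let $\psi(y,y')$ be the disjunction
of the quantifier-free diagrams of all small pairs $s\leq t$, under all
enumerations of $s$ and $t$ with repetitions allowed. There are at most
$2^\kappa$ such diagrams. Writing $x\subseteq y$ for inclusion of ranges, the
sentence
\[
(\forall x_n\exists y_n)_{n<\omega}\ \bigwedge_{n<\omega}
\big(x_n\subseteq y_n\wedge\psi(y_n,y_{n+1})\big)
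\]
holds in $N$ exactly when $W(N)\neq\emptyset$.
\end{proof}

In an AEC, part (2) of the next lemma is immediate from coherence. Here it
needs a second interleaving.

\begin{lemma}\label{local}
Let $N\in K$.
\begin{enumerate}
\item $N$ has a small presentation, indexed by the finite subsets of $|N|$,
with $a\subseteq|N_a|$ for all $a$.
\item Let $\langle N_a:a\in[I]^{<\omega}\rangle$ be any small presentation of
$N$, and let $M\leq N$. There is $X\subseteq I$ with $|X|\leq\nr M+\kappa$ and
$M\leq N_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $N_a$ by induction on $|a|$, using Theorem \ref{game}(2).

For (2), suppose first that $M$ is small. Starting from $t_0=M$, choose small
models $t_n\leq t_{n+1}\leq N$ and increasing small sets $X_n\subseteq I$ with
\[
|t_n|\subseteq|N_{X_n}|\subseteq|t_{n+1}| .
\]
For $X=\bigcup_nX_n$ we have $N_X=\bigcup_nt_n$, so $M\leq N_X$.

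In general, take a presentation $\langle M_b\rangle$ of $M$ as in (1). Each
$M_b$ is strong in $N$, so $M_b\leq N_{X_b}$ for some small $X_b$. Let
$X=\bigcup_bX_b$. Then $M_b\leq N_X$ for all $b$, and Fact \ref{dir} gives
$M\leq N_X$.
\end{proof}

\begin{corollary}\label{ls}
Let $N\in K$, let $M_i\leq N$ for $i<\alpha$, and let $A\subseteq|N|$. There is
$M\leq N$ such that $A\subseteq|M|$, $M_i\leq M$ for all $i$, and
$\nr M\leq\kappa+|A|+\sum_i\nr{M_i}$.
\end{corollary}

\begin{proof}
Present $N$ as in Lemma \ref{local}(1). Take $M=N_X$, where $X$ is the union of
$A$ and the sets given for the $M_i$ by Lemma \ref{local}(2).
\end{proof}

We now turn to Ehrenfeucht-Mostowski models. Their existence without coherence
is due to Lieberman and Rosick\'y \cite[Remark 2.7]{lr}, building on Makkai and
Par\'e \cite{mp}. We need some control over the construction, so we include it.

Call an expansion $N^+$ of $N\in K$ \emph{strong} if, for any two substructures
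$P\subseteq P'$ of $N^+$, we have $P{\restriction}L\leq P'{\restriction}L$. A
further expansion of a strong expansion is again strong.

\begin{lemma}\label{skolem}
Let $\chi\geq\kappa$.
\begin{enumerate}
\item Let $N\in K$, and for each finite $a\subseteq|N|$ let $P_a\leq N$ have
cardinality at most $\chi$. Then $N$ has a strong expansion by $n$-ary function
symbols $f^n_\xi$ $(n<\omega,\ \xi<\chi)$ such that $P_a$ is strong in the
$L$-reduct of every substructure containing $a$.
\item Suppose that the structures $N^\rho$ in Fact \ref{morley} are strong
expansions of members of $K$. Then $\EM(I){\restriction}L\in K$, and
$\langle\EM(a){\restriction}L:a\in[I]^{<\omega}\rangle$ is a presentation of it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Corollary \ref{ls} and induction on $|a|$, choose a presentation of $N$
with $a\subseteq|N_a|$, $P_a\leq N_a$ and $\nr{N_a}\leq\chi$. For an $n$-tuple
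$\bar a$ with range $a$, let $\langle f^n_\xi(\bar a):\xi<\chi\rangle$ enumerate
$N_a$. A substructure of the expansion with universe $X$ has $L$-reduct $N_X$,
and both assertions follow.

(2) For finite $b\subseteq a\subseteq I$, the pair $\EM(b)\subseteq\EM(a)$ is
isomorphic to a pair of substructures of some $N^\rho$. So the reducts form a
strong pair. Now apply Fact \ref{dir}.
\end{proof}

Applying Lemma \ref{skolem} with $\chi=\kappa$ to a single large model gives the
following, where $E(I)=\EM(I){\restriction}L$.

\begin{proposition}\label{em}
Suppose that $K$ has a model of cardinality at least $h(\kappa)$. Then there are
models $E(I)\in K$, for all linear orders $I$, such that:
\begin{enumerate}
\item $I\subseteq|E(I)|$ and $\nr{E(I)}\leq|I|+\kappa$.
\item $\langle E(a):a\in[I]^{<\omega}\rangle$ is a small presentation of $E(I)$,
and $E(I)_J=E(J)$ for $J\subseteq I$.
\item Each order isomorphism $I\cong I'$ induces an isomorphism
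$E(I)\cong E(I')$, compatibly with restriction to suborders. If the former fixes
$u\subseteq I$ pointwise, then the latter fixes $E(u)$ pointwise.
\end{enumerate}
\end{proposition}

Interleaving also deals with the step singled out after
\cite[Proposition 6.2]{lr}. A \emph{strong embedding} is an isomorphism onto a
strong submodel. Say that $M$ is \emph{$\lambda$-saturated} if the following
holds whenever $M_0\leq M$, $\nr{M_0}<\lambda$, $f:M_0\to N$ is a strong
embedding and $a\in|N|$: there are $N'\geq N$ and a strong embedding
$g:M\to N'$ which extends $f$ and has $a$ in its range. Under amalgamation this
is the usual Galois-saturation.

\begin{proposition}\label{sat}
Let $\lambda>\kappa$ and let $M$ be $\lambda$-saturated. If $M_0\leq M$,
$M_0\leq N$ and $\nr N<\lambda$, then $N$ embeds strongly into $M$ over $M_0$.
\end{proposition}

\begin{proof}
Let $\mu=\nr N+\kappa$. We build increasing continuous chains
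$\langle M_i\leq M:i\leq\mu\rangle$ and $\langle N_i:i\leq\mu\rangle$ of models
of cardinality at most $\mu$, with increasing strong embeddings
$f_i:M_i\to N_i$. Start from $N_0=N$ and the inclusion $f_0$. At limits take
unions and use smoothness.

At step $i$ we are given an element $a\in|N_i|$. Take $N'\geq N_i$ and
$g\supseteq f_i$ as in the definition of saturation. By Corollary \ref{ls},
choose $M_{i+1}$ with $M_i\leq M_{i+1}\leq M$ containing $g^{-1}(a)$. Then choose
$N_{i+1}\leq N'$ in which both $N_i$ and $g[M_{i+1}]$ are strong. Put
$f_{i+1}=g{\restriction}M_{i+1}$.

By bookkeeping, we arrange that every element of every $N_j$ with $j<\mu$ is
treated at some step. Then $f_\mu$ is an isomorphism onto $N_\mu$. Hence
$f_\mu^{-1}[N]\leq M_\mu\leq M$.
\end{proof}

\section{Coherence from categoricity}

We keep the pre-AEC $\bK$ and $\kappa=\ls$. Coherence can fail because a small
substructure of $M$ may become strong only in an extension of $M$. We will build
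one model in which this does not happen. Categoricity will then carry the
property to all large models.

\begin{definition}
A small substructure $s$ of $M\in K$ is \emph{decided} in $M$ if either
$s\leq M$, or there is no $N\geq M$ with $s\leq N$.
\end{definition}

\begin{obs}\label{decide}
\leavevmode
\begin{enumerate}
\item If $s$ is decided in $M$ and $M\leq N$, then $s$ is decided in $N$, and
$s\leq N$ implies $s\leq M$.
\item Let $\nr N\geq\kappa$, and let $\mathcal S$ be a set of at most $\nr N$
small substructures of $N$. Then every member of $\mathcal S$ is decided in some
single $N'\geq N$ with $\nr{N'}=\nr N$.
\end{enumerate}
For (2), treat the members of $\mathcal S$ one at a time along a continuous
chain. If $s$ is not decided in the current model, then it is strong in an
extension. By Corollary \ref{ls}, that extension can be taken of the same
cardinality.
\end{obs}

A model of cardinality $\lambda$ may have more than $\lambda$ small
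substructures. We will therefore decide them in a larger model and bring the
decisions back down. Lemma \ref{local} bounds the size of a witness for a
positive decision. The next lemma does so for a negative one. For the next two
lemmas, assume that $K$ has a model of cardinality at least $h(\kappa)$, and fix
$E$ as in Proposition \ref{em}.

\begin{definition}
Let $u$ be a small linear order and $s\subseteq E(u)$. A linear order
$I\supseteq u$ \emph{blocks} $s$ if there is no $N\geq E(I)$ with $s\leq N$.
\end{definition}

If $I$ blocks $s$ and embeds into $I'$ over $u$, then $I'$ blocks $s$. This
follows from Proposition \ref{em} and the isomorphism axiom.

\begin{lemma}\label{block}
There is a cardinal $\theta$ with $\kappa\leq\theta<h(2^\kappa)$ such that, for
all small $u$ and all $s\subseteq E(u)$, if some order blocks $s$ then some
order of cardinality at most $\theta$ does.
\end{lemma}

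\begin{proof}
Put $\chi=2^\kappa$. Up to isomorphism there are at most $\chi$ pairs $(u,s)$,
and the cofinality of $h(\chi)$ exceeds $\chi$. So it suffices to fix $(u,s)$,
assume that no order of cardinality less than $h(\chi)$ blocks $s$, and prove
that no order does.

A cut of $u$ is a partition into an initial and a final segment, either of which
may be empty. There are at most $\chi$ cuts. For a linear order $J$, let $u[J]$
be obtained by inserting a copy of $J$ into every cut of $u$. Each
$I\supseteq u$ embeds into $u[I]$ over $u$. So it is enough to show that no
$u[J]$ blocks $s$.

For each cardinal $\rho<h(\chi)$, our assumption gives $N^\rho\geq E(u[\rho])$
with $s\leq N^\rho$. Identify $\rho$ with its copy in the leftmost cut; this is
our sequence of distinct elements of $N^\rho$. We expand $N^\rho$ in two steps.
\begin{itemize}
\item By Corollary \ref{ls} and Lemma \ref{skolem}(1), take a strong expansion
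with the following property. For finite $a\subseteq\rho$, both $s$ and $E(u[a])$
are strong in the reduct of every substructure containing $a$.
\item For each $n<\omega$ fix an enumeration $\langle e^n_\xi:\xi<\chi\rangle$
of $E(u[n])$, independently of $\rho$. Add $n$-ary symbols $g^n_\xi$. Their
value at the increasing enumeration of $a\in[\rho]^n$ is the image of $e^n_\xi$
under the canonical isomorphism $E(u[n])\cong E(u[a])$. Other values are
arbitrary.
\end{itemize}
Apply Fact \ref{morley} to these expansions. Given $J$, let $N$ be the
$L$-reduct of the resulting structure $\EM(J)$. By Lemma \ref{skolem}(2),
$N\in K$.

For $a\in[J]^n$, define $g_a:E(u[a])\to N$ by sending the canonical copy of
$e^n_\xi$ to $g^n_\xi(a)$. The quantifier-free type of $a$ is realized in some
$N^\rho$, where the corresponding map is the inclusion. Hence $g_a$ is a
well-defined embedding, and $g_b\subseteq g_a$ for $b\subseteq a$. For the same
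reason, the image of $g_a$ and $g_\emptyset[s]$ are strong in
$\EM(a){\restriction}L$, and so in $N$.

Thus $g=\bigcup_ag_a$ embeds $E(u[J])$ into $N$. Its image is a $\leq$-directed
union of strong submodels of $N$, so it is strong by Fact \ref{dir}. Also
$g[s]\leq N$. After renaming, $N$ shows that $u[J]$ does not block $s$.
\end{proof}

Fix such a $\theta$. A linear order $J$ is \emph{$\theta^+$-saturated} if for
all $A,B\subseteq J$ of cardinality at most $\theta$ with $A<B$, some element
lies strictly between $A$ and $B$. In that case, for any small $u\subseteq J$,
every order of cardinality at most $\theta$ containing $u$ embeds into $J$
over $u$.

\begin{lemma}\label{reflect}
Let $J\subseteq I$ be linear orders with $J$ $\theta^+$-saturated. If a small
$s\subseteq E(J)$ is decided in $E(I)$, then it is decided in $E(J)$.
\end{lemma}

\begin{proof}
Choose a small $u\subseteq J$ with $s\subseteq E(u)$.

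Suppose $s\leq E(I)$. By Lemma \ref{local}(2), $s\leq E(v)$ for some small
$v\subseteq I$, and we may assume $u\subseteq v$. Embed $v$ into $J$ over $u$,
with image $v'$. The induced isomorphism $E(v)\cong E(v')$ fixes $s$. Hence
$s\leq E(v')\leq E(J)$.

Otherwise $I$ blocks $s$. By Lemma \ref{block}, so does an order of cardinality
at most $\theta$. That order embeds into $J$ over $u$, so $J$ blocks $s$.
\end{proof}

\begin{theorem}\label{coh}
Let $\bK$ be a pre-AEC with $\kappa=\ls$. Suppose that $\bK$ is categorical in
$\lambda$ and in $\lambda'$, where $\lambda^\kappa\leq\lambda'$, and that either
$\lambda=\lambda'$ or $\lambda\geq h(2^\kappa)$. If $M_0\leq N$, $M_1\leq N$,
$M_0\subseteq M_1$ and $\nr{M_1}\geq\lambda$, then $M_0\leq M_1$. In particular,
$\bK_{\geq\lambda}$ is an AEC.
\end{theorem}

\begin{proof}
In both cases $\kappa<\lambda\leq\lambda'$.

\medskip\noindent\textbf{Claim.} Let $R\in K_{\lambda'}$ and let $P\leq R$ have
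cardinality at most $\lambda$. There is $P^*\in K_\lambda$ with
$P\leq P^*\leq R$ such that every small substructure of $P^*$ that is decided in
$R$ is decided in $P^*$.

\medskip
If $\lambda=\lambda'$, take $P^*=R$. Otherwise $\lambda\geq h(2^\kappa)$, so $E$
and $\theta$ are available. Let $Q$ be a $\theta^+$-saturated linear order of
cardinality $2^\theta<\lambda$.

For every $X\subseteq\lambda'+1$ with $\lambda'\in X$, the lexicographic order
$X\times Q$ is $\theta^+$-saturated. Indeed, let $A<B$ be subsets of cardinality
at most $\theta$. Let $x$ be the least first coordinate occurring in $B$, or
$x=\lambda'$ if $B$ is empty. All first coordinates in $A$ are at most $x$. By
the saturation of $Q$, some point of $\{x\}\times Q$ lies between $A$ and $B$.

By categoricity in $\lambda'$, we may assume that $R=E((\lambda'+1)\times Q)$.
By Lemma \ref{local}(2), $P\leq E(Z)$ for some set $Z$ of at most $\lambda$
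indices. Choose $X\subseteq\lambda'+1$ of cardinality $\lambda$ with
$\lambda'\in X$ and $Z\subseteq X\times Q$. By Lemma \ref{reflect},
$P^*=E(X\times Q)$ is as required. This proves the claim.

\medskip
We now build $\leq$-increasing chains $\langle P_i:i<\kappa^+\rangle$ in
$K_\lambda$ and $\langle R_i:i<\kappa^+\rangle$ in $K_{\lambda'}$ such that:
\begin{enumerate}
\item $P_i\leq R_i$;
\item for $j<i$, every small substructure of $P_j$ is decided in $P_i$.
\end{enumerate}
Choose $P_0\leq R_0$ by Corollary \ref{ls}. For $i>0$, let $P=\bigcup_{j<i}P_j$
and $R=\bigcup_{j<i}R_j$. Then $P\in K_\lambda$ and $R\in K_{\lambda'}$, and
$P\leq R$ by smoothness. The model $P$ has at most
$\lambda^\kappa\leq\lambda'$ small substructures. By Observation
\ref{decide}(2), all of them are decided in some $R_i\geq R$ of cardinality
$\lambda'$. The claim, applied to $P\leq R_i$, gives $P_i$.

The union of all the $P_i$ has cardinality $\lambda$. Each of its small
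substructures lies in some $P_j$, so it is decided in $P_{j+1}$ and therefore in
the union. By categoricity in $\lambda$, every member of $K_\lambda$ decides all
of its small substructures.

Now let $M_0,M_1,N$ be as in the statement, and let $s\in W(M_0)$. By Corollary
\ref{ls}, $s$ is a substructure of a strong submodel of $M_1$ of cardinality
$\lambda$. So $s$ is decided in $M_1$. Since $s\leq M_0\leq N$ and $M_1\leq N$,
Observation \ref{decide}(1) gives $s\leq M_1$. Thus $W(M_0)\subseteq W(M_1)$,
and $M_0\leq M_1$ by Theorem \ref{game}(3).

Finally, $\bK_{\geq\lambda}$ inherits axioms (1)--(3). It satisfies the usual
L\"owenheim-Skolem axiom with the cardinal $\lambda$, by Corollary \ref{ls}. So
it is an AEC.
\end{proof}

\begin{remark}
Some lower bound on $\nr{M_1}$ is needed. For uncountable $\kappa$, order the
infinite sets by $M\leq N$ iff $M=N$, or $M\subseteq N$ and $\nr N\geq\kappa$.
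This pre-AEC is categorical in every infinite cardinal, and coherence fails
below $\kappa$.
\end{remark}

\begin{mainthm}\label{main}
For every infinite cardinal $\kappa$ there is a cardinal $\mu$ with the
following property. If a pre-AEC $\bK$ with $\ls\leq\kappa$ is categorical in
some cardinal $\geq\mu$, then it is categorical in every cardinal $\geq\mu$.
\end{mainthm}

\begin{proof}
Suppose first that $\bK$ is categorical in unboundedly many cardinals. Choose
categoricity cardinals $\lambda\geq h(2^\kappa)$ and
$\lambda'\geq\lambda^\kappa$. By Theorem \ref{coh}, $\bK_{\geq\lambda}$ is an
AEC. By Fact \ref{oai} it is categorical in all sufficiently large cardinals,
and hence so is $\bK$.

A uniform threshold now follows by the usual Hanf number argument, as in
\cite[Section 2]{oai}. Rename each language of size at most $\kappa$ into one
fixed set of symbols. The \emph{code} of $\bK$ consists of its language, the
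cardinal $\ls$, and the set of pairs $s\leq t$ with $|t|\subseteq\ls$. The code
determines the games $G(N,s)$. By Theorem \ref{game}, both $K$ and $\leq$ are
therefore defined from the code by fixed formulas. The codes of pre-AECs with
$\ls\leq\kappa$ form a set.

To each code assign a cardinal as follows. If the categoricity cardinals are
bounded, take the least cardinal above all of them. Otherwise take the least
cardinal from which on the class is categorical; it exists by the first
paragraph. Let $\mu$ be the supremum of the assigned cardinals. A class
categorical in some cardinal $\geq\mu$ falls under the second case, so it is
categorical in all cardinals $\geq\mu$.
\end{proof}

\begin{ques}
Does Theorem \ref{coh} hold assuming categoricity in just one
$\lambda\geq h(\kappa)$, of arbitrary cofinality?
\end{ques}

\section{Limits of the axioms}

We first show that coherence cannot be deleted while keeping only the usual
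L\"owenheim-Skolem axiom.

\begin{example}\label{naive}
Let $S$ be any class of uncountable cardinals. Let $K^0$ consist of the infinite
graphs made of disjoint edges and exactly one isolated vertex. Let $K^1$ consist
of the graphs made of disjoint edges only, with cardinality in $S$. On
$K=K^0\cup K^1$, put $M\leq N$ if $M=N$, or if $M\in K^0$, $M\subseteq N$, and
either $N\in K^1$ or $M$ and $N$ have the same isolated vertex.

Axioms (1) and (2) are clear. A member of $K^1$ can occur in a chain only as its
greatest element. A chain in $K^0$ has a constant isolated vertex, so its union
is in $K^0$. Both chain axioms follow.

The usual L\"owenheim-Skolem axiom holds with $\aleph_0$. This is clear for
$N\in K^0$. Let $N\in K^1$ and $A\subseteq|N|$. If $|A|=\nr N$, take $N$ itself.
Otherwise cover $A$ by $|A|+\aleph_0$ edges, and add one vertex from a further
edge.

So every axiom of an AEC holds except coherence. The class is categorical in an
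infinite cardinal $\lambda$ exactly when $\lambda\notin S$.
\end{example}

Smoothness cannot be deleted either, even if coherence is kept. The next example
is modeled on Silver's two-cardinal counterexample for projective classes.

\begin{example}
Let $K$ consist of the sets partitioned by a predicate into two infinite parts
whose cardinalities are either equal or consecutive. Call a model
\emph{balanced} if they are equal. Put $M\leq N$ if $M=N$, or if $M$ is balanced
and $M\subseteq N$.

An unbalanced model can occur in a chain only as its greatest element. If
$\mu$ is the supremum of the cardinalities in a chain of balanced models, then
each part of the union has cardinality $\mu$ or $\mu^+$. So axiom (3a) holds.
Axioms (1), (2), (4), coherence and the usual L\"owenheim-Skolem axiom are
immediate. The class has one model in each limit cardinal and three in each
successor cardinal.
\end{example}

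One might hope to prove Main Theorem \ref{main} by reordering an arbitrary
pre-AEC so that it becomes coherent. This is impossible, even after discarding
all models below a given cardinal. Our example combines ill-foundedness with the
ordering by cofinal extension that is used for cofinality quantifiers (see
\cite{boney}).

\begin{theorem}\label{notaec}
There is a pre-AEC $\bK$ with $\ls=\aleph_0$, amalgamation, joint embedding and
no maximal models, such that for every $\mu$ the class $K_{\geq\mu}$ is not an
AEC under any ordering.
\end{theorem}

\begin{proof}
The structures are disjoint pairs $(A,B)$ of nonempty linear orders. Put
$(A,B)\in K$ if $A$ is ill-founded or $B$ has cofinality $\omega$. For members
of $K$, put $(A,B)\leq(A',B')$ if $(A,B)\subseteq(A',B')$ and either $A'$ is
ill-founded or $B$ is cofinal in $B'$.

Transitivity and the chain axioms follow by considering the largest first sort
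involved. If it is ill-founded, the required inclusions are automatically
strong. If it is well-ordered, so are all the others, and all the inclusions of
second sorts are cofinal. For axiom (4), add to the countable submodel a
descending $\omega$-sequence from the first sort if there is one. Otherwise add
a cofinal $\omega$-sequence from the second sort. To amalgamate, jointly embed
or extend models, do so in each sort and then add a descending sequence to the
first sort.

Suppose that some tail of $K$ is an AEC under an ordering $\leq^*$. Choose an
infinite $\mu_0$ above both its L\"owenheim-Skolem number and the start of the
tail. Let $\mu_{n+1}=2^{\mu_n}$ and $\mu=\sup_n\mu_n$. Then
$\langle K_{\geq\mu},\leq^*\rangle$ is an AEC with L\"owenheim-Skolem
number~$\mu$.

Call a linear order \emph{special} if it is an increasing union of suborders
$S_n$, where $S_n$ is $\mu_n^+$-saturated of cardinality $\mu_{n+1}$. Special
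orders have cofinality $\omega$, and any two are isomorphic by back-and-forth.
Fix a special order $S$. Also fix a $\mu^+$-saturated order $D$ in which every
isomorphism between suborders of cardinality at most $\mu$ extends to an
automorphism. Every subset of $D$ of cardinality at most $\mu_{n+1}$ lies in a
$\mu_n^+$-saturated suborder of cardinality $\mu_{n+1}$. Consequently every
subset of cardinality at most $\mu$ lies in a special suborder.

\medskip\noindent\emph{Step 1: there are a well-order $A_0$ and an ill-founded
order $A_1$ with $|A_1|\leq\mu$ such that $(A_0,S)\leq^*(A_1,S)$.}

Apply Lemma \ref{skolem}(1) for $\leq^*$, with $\chi=\mu$, to the models
$(\rho+1,S)$. Choose $P_\emptyset$ to contain $S$, so that every substructure of
the expansion contains $S$. Apply Fact \ref{morley} to the increasing sequences
$\rho$. For finite $a$, the structure $\EM(a)$ is isomorphic to a substructure
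of one of these expansions. Hence $\EM(\emptyset)$ has a well-ordered first sort
and a second sort isomorphic to $S$. For the same reason, the second sort of
every $\EM(I)$ equals that of $\EM(\emptyset)$. If $I$ is the reverse of
$\omega$, then the first sort of $\EM(I)$ is ill-founded. By Lemma
\ref{skolem}(2), the reducts of $\EM(\emptyset)$ and $\EM(I)$ give the required
pair.

\medskip\noindent\emph{Step 2: there is a special $S'\subseteq D$ with
$(A_1,S')\leq^*(A_1,D)$.}

We choose increasing models $(A_1,B_n)\leq^*(A_1,D)$ of cardinality $\mu$ and
increasing suborders $S_n$ of $D$. Write each $B_n$ as an increasing union of
sets $B_{n,k}$ with $|B_{n,k}|\leq\mu_k$. Given $B_0,\dots,B_n$, let $S_n$ be
$\mu_n^+$-saturated of cardinality $\mu_{n+1}$ and contain
$\bigcup_{m<n}S_m\cup\bigcup_{m\leq n}B_{m,n}$. Then choose
$B_{n+1}\supseteq B_n\cup S_n$. The order $S'=\bigcup_nB_n=\bigcup_nS_n$ is
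special. Coherence and smoothness of $\leq^*$ give the assertion.

\medskip
Since $S\cong S'$, the two steps give $(A_0,S')\leq^*(A_1,D)$. Applying
automorphisms of $D$, we get $(A_0,S'')\leq^*(A_1,D)$ for every special
$S''\subseteq D$. Choose an increasing chain $\langle S^i:i<\omega_1\rangle$ of
special suborders of $D$, each bounded above in the next. By coherence, the
models $(A_0,S^i)$ form a $\leq^*$-chain. Its union has a well-ordered first
sort and a second sort of cofinality $\omega_1$. So the union is not in $K$, a
contradiction.
\end{proof}

\section{Generalization to accessible categories}\label{cats}

Let $\mathbf{Str}(L)$ be the category of $L$-structures and homomorphisms. For
regular $\nu$, an object is \emph{$\nu$-presentable} if its hom-functor
preserves $\nu$-directed colimits. A category is \emph{accessible} if, for some
regular $\rho$, it has $\rho$-directed colimits and a set of $\rho$-presentable
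objects of which every object is a $\rho$-directed colimit \cite{mp}. An object
has \emph{internal size} $\lambda$ if $\lambda^+$ is the least regular $\nu$
for which it is $\nu$-presentable.

The abstract elementary categories of \cite[Definition 5.3]{br} satisfy two
conditions relative to an ambient category. They are full with respect to
isomorphisms, and they are ``nearly full'', which is the categorical form of
coherence. For subcategories of $\mathbf{Str}(L)$, we can now omit the second
condition.

\begin{proposition}\label{cat}
Let $\mathcal C$ be an accessible category which is a subcategory of
$\mathbf{Str}(L)$. Suppose that:
\begin{enumerate}
\item every isomorphism of structures whose domain is in $\mathcal C$ belongs to
$\mathcal C$;
\item $\mathcal C$ has directed colimits, and they are preserved by the
inclusion into $\mathbf{Str}(L)$.
\end{enumerate}
Put $M\leq N$ if $M\subseteq N$ and the inclusion map belongs to $\mathcal C$.
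Then the objects of $\mathcal C$ form a pre-AEC. For all sufficiently large
$\lambda$, an object has internal size $\lambda$ iff it has cardinality
$\lambda$.
\end{proposition}

\begin{proof}
Axioms (1)--(3) of Definition \ref{pre} follow directly from the hypotheses,
with smoothness given by the universal property of colimits. Let $\rho$ and a
set of $\rho$-presentable objects witness accessibility. Let
$\kappa\geq\rho+|L|$ bound the cardinalities of these objects.

Write an object $N$ as the colimit of a directed diagram
$\langle D_i:i\in P\rangle$ of such objects. Call a nonempty directed
$J\subseteq P$ \emph{closed} if the following holds for each $i\in J$. Whenever
an atomic formula is true in $N$ of the image of a tuple from $D_i$, it is
already true of the image of that tuple in $D_j$, for some $j\geq i$ in $J$.
Every $J_0\subseteq P$ lies in a closed set of cardinality at most
$|J_0|+\kappa$.

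For closed $J$, the canonical map from the colimit over $J$ into $N$ is an
embedding of structures. Let $N_J$ be its image. By hypothesis (1), we have
$N_J\leq N_{J'}\leq N$ for closed $J\subseteq J'$.

Let $\nu>\kappa$ be regular. If $J$ is closed and $|J|<\nu$, then $N_J$ has
cardinality less than $\nu$. It is also $\nu$-presentable, being a colimit of
fewer than $\nu$ objects that are $\nu$-presentable. These models $N_J$ form a
$\nu$-directed system with colimit $N$. If $N$ is $\nu$-presentable, its
identity map factors through one of them, so $\nr N<\nu$. If $\nr N<\nu$, then
$N$ equals one of them, so it is $\nu$-presentable. This proves the assertion
about sizes for all $\lambda>\kappa$.

Finally take $\nu=\kappa^+$. The models $N_J$ with $|J|\leq\kappa$ give axiom
(4a). If $s\leq N$ and $\nr s\leq\kappa$, then $s$ is $\kappa^+$-presentable. So
its inclusion into $N$ factors in $\mathcal C$ through one of these $N_J$, which
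means that $s\leq N_J$. Enlarging $J$ to cover a given set of cardinality at
most $\kappa$ gives axiom (4b).
\end{proof}

\begin{corollary}\label{catcor}
Let $\mathcal C$ be as in Proposition \ref{cat}. If $\mathcal C$ is categorical
in unboundedly many internal sizes, then it is categorical in all sufficiently
large internal sizes.
\end{corollary}

\begin{proof}
By hypothesis (1), two objects are isomorphic in $\mathcal C$ iff they are
isomorphic as structures. Now apply Proposition \ref{cat} and Main Theorem
\ref{main}.
\end{proof}

The framework of \cite{lr} is wider still, since it does not require
hypothesis (1). Our reduction needs that hypothesis in order to apply Fact
\ref{oai}, and so it leaves the following open.

\begin{ques}
Does eventual categoricity hold for every accessible category with directed
colimits that has a faithful functor to sets preserving them?
\end{ques}

\end{document}
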